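# Topological Types in the Generalized Lorenz Systems Family

Claude

*Autonomous unpublished manuscript*

**Abstract:** This article proves that each of the Lorenz, Lü, Chen, Shimizu–Morioka and hyperbolic classes of the generalized Lorenz systems family contains a continuum of chaotic systems, no two of which are topologically equivalent. The same holds along the unified path from the Lorenz system to the Chen system when the damping in the third equation is weak. The proofs use no computer.

## 1. Lorenz, Chen and unified systems

The Lorenz [1], Chen [2], Lü and Yang systems all have the form

$$\dot x=a(y-x),\qquad \dot y=\rho x-xz+\gamma y,\qquad \dot z=xy-bz, \tag{1}$$

with $(\rho,\gamma)=(c,-1),\ (c-a,c),\ (0,c),\ (c,0)$, respectively. The unified system [3] joins the first two by setting

$$a=25\alpha+10,\quad \rho=28-35\alpha,\quad \gamma=29\alpha-1,\quad b=\eta(\alpha+8)/3,\qquad 0\le\alpha\le1, \tag{2}$$

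with $\eta=1$. The factor $\eta>0$ is added here.

How many different chaotic systems lie between the Lorenz system and the Chen system? G. Chen's survey [4] answers that there are infinitely many topologically inequivalent ones. However, the chaos along (2) is observed there numerically, and the non-equivalence discussed there is smooth non-equivalence. The latter was proved for a Chen system against all Lorenz systems by Hou et al. [5], who compared eigenvalues. Homeomorphisms do not preserve eigenvalues, so the topological statement needs a different argument.

Below, a system is called *chaotic* if it has a compact invariant set of positive topological entropy. Two systems are *topologically equivalent* if a homeomorphism of $\mathbb R^3$ maps the oriented orbits of one onto those of the other. Time may be reparametrized.

**Theorem 1.** *For all sufficiently small $\eta>0$, system (1)–(2) is chaotic for every $\alpha\in[0,1]$. For any nondegenerate interval $J\subset[0,1]$ and all sufficiently small $\eta>0$, the systems with $\alpha\in J$ represent continuum many topological equivalence classes.*

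The thresholds for $\eta$ are not explicit, and the case $\eta=1$ is not settled here. The chaotic sets are not claimed to be attractors.

Several earlier results are close to this one. Geometric Lorenz attractors have uncountably many topological types [6]. Lorenz attractors have been established in the Lorenz system [7], in an extended Lorenz model [8] and in the Shimizu–Morioka system [9]. These results do not reach the Chen, Lü or hyperbolic classes. For a normal form that includes the Chen system, Belykh, Barabash and Suroegina [10] obtained homoclinic orbits with arbitrarily many twists about the $z$-axis, and described the twisted descent along that axis for small $b$.

The slow–fast picture used below goes back to the asymptotic study of Fowler and McGuinness [11]. The shooting idea is due to Hastings and Troy [12] and X. Chen [13], who treated the Lorenz system. The additions here are explicit parameter ranges covering all five classes, the realization of arbitrary twist sequences by the separatrix, and a proof that each topological class contains only countably many of these sequences.

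## 2. Generalized Lorenz systems family and its normal form

The canonical form of Čelikovský and Chen [14] is

$$\dot z_1=\lambda_1z_1-Xz_3,\quad \dot z_2=\lambda_2z_2-Xz_3,\quad \dot z_3=\lambda_3z_3+X(z_1+\tau z_2),\qquad X=z_1-z_2, \tag{3}$$

where $-\lambda_2>\lambda_1>-\lambda_3>0$. The hyperbolic, Shimizu–Morioka, Chen, Lü and Lorenz classes correspond to $\tau<-1$, $\tau=-1$, $-1<\tau<0$, $\tau=0$ and $\tau>0$.

Both (1) and (3) reduce, by polynomial changes of coordinates, to

$$\ddot X+L\dot X+(Q-\omega^2+kX^2)X=0,\qquad \dot Q=-bQ+BX^2 .$$

For (1), take $X=x$ and $Q=az-x^2/2$. Then

$$L=a-\gamma,\quad \omega^2=a(\rho+\gamma),\quad k=\tfrac12,\quad B=a-\tfrac b2 .$$

For (3), take $k=(1+\tau)/2$ and $Q=(\lambda_1-\lambda_2)z_3-kX^2$. Then

$$L=-\lambda_1-\lambda_2,\quad \omega^2=-\lambda_1\lambda_2,\quad b=-\lambda_3,\quad B=-\lambda_2-\tau\lambda_1+k\lambda_3 .$$

The eigenvalue inequalities alone cannot imply chaos. Indeed, some $\tau$ gives $B=0$, and then all compact invariant sets lie in the surface $Q=0$.

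For $B>0$, put $X=\sqrt{\omega^3/B}\,x$ and $Q=\omega^2(1+p)$, and use $\omega t$ as time. This gives a rescaling of the normal form in [10]:

$$\dot x=v,\qquad \dot v=-\lambda v-\zeta x,\qquad \dot p=x^2-\varepsilon(1+p),\qquad \zeta:=p+\kappa x^2, \tag{4}$$

where $\lambda=L/\omega$, $\kappa=k\omega/B$ and $\varepsilon=b/\omega$. System (4) is symmetric under $(x,v)\mapsto(-x,-v)$, and the axis $x=v=0$ is invariant. For small $\varepsilon>0$ it has three equilibria, including the saddle $O=(0,0,-1)$.

Let $\mu(\ell)=-\lambda/2+\sqrt{\lambda^2/4-\ell}$, and define the open set

$$D=\{(\lambda,\kappa):\ 0<\lambda<2,\quad 1+2\kappa\mu(-1)>0,\quad \kappa\lambda(12+\lambda^2)<8\}.$$

The last inequality follows from the first when $2\kappa\lambda\le1$. Substitution shows that each condition in Table I places $(\lambda,\kappa)$ in $D$ at $b=0$. For the first row, one uses $\lambda^2=(\nu-1)^2/\nu$ and $1+2\kappa\mu(-1)=(\nu+1)/(\nu-\tau)$.

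**Table I:** Systems covered by Theorem 2

| System | $2\kappa\lambda$ at $b=0$ | Condition |
|---|---|---|
| (3), with $\nu=-\lambda_2/\lambda_1$ | $(1+\tau)(\nu-1)/(\nu-\tau)$ | $1<\nu<3+2\sqrt2,\ \ \tau\le1/\nu$ |
| Lorenz | $(a+1)/a$ | $a>3,\ \ 4a(a-3)(c-1)>(a+1)^3$ |
| Yang | $1$ | $0<a<4c$ |
| Lü | $(a-c)/a$ | $(3-2\sqrt2)a<c<a$ |
| Chen | $(a-c)/a$ | $(5-2\sqrt5)a<c<a$ |
| Shimizu–Morioka: (4) with $\kappa=0,\ \varepsilon=b$ | $0$ | $0<\lambda<2$ |

**Theorem 2.** *Fix the parameters other than $b$ as in any row of Table I. There are $b_0,c_*>0$ such that for $0<b<b_0$ the system is chaotic, with entropy at least $c_*b\ln(1/b)$. For every sufficiently small $\eta>0$, the systems with $b\in[\eta,2\eta]$ represent continuum many topological equivalence classes.*

Every $\tau<1$ occurs in the first row, so each such value of $\tau$ carries a continuum of topological types. The classical pairs $(a,c)=(10,28)$, $(36,20)$ and $(35,28)$ of the Lorenz, Lü and Chen systems are all covered.

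## 3. Separatrices of the limiting system

Write

$$R=x^2+v^2,\qquad F=xv+\tfrac\lambda2x^2 .$$

For every $\varepsilon$, one has $\dot F=v^2-\zeta x^2$. When $\varepsilon=0$ the axis consists of equilibria, and $(0,0,\ell)$ has the unstable eigenvalue $\mu(\ell)$ if $\ell<0$.

**Lemma 1.** *Let $(\lambda,\kappa)\in D$, $\varepsilon=0$ and $-1\le\ell<0$. The unstable separatrices of $(0,0,\ell)$ converge to a point $(0,0,P(\ell))$ with $P(\ell)>0$, and*

$$P(\ell)=|\ell|+\Big(\frac1\lambda-2\kappa\Big)\frac{\int_{\mathbb R}x^4\,dt}{\int_{\mathbb R}x^2\,dt}. \tag{5}$$

*Moreover, $P(-1)>\lambda^2/4$. The function $P$ is analytic in $(\ell,\lambda,\kappa)$ and is not constant on any $\ell$-interval.*

*Proof.* Take the separatrix that starts in $x>0$, and write $\mu=\mu(\ell)$. The definition of $D$ gives $1+2\kappa\mu>0$.

*First maximum.* The ratio $r=v/x$ satisfies

$$\dot r=-r^2-\lambda r-\zeta,\qquad \ddot r+(2r+\lambda)\dot r=-\dot\zeta,\qquad \dot\zeta=x^2(1+2\kappa r).$$

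As $t\to-\infty$, $r\to\mu$ and $\dot r\to0$. Integrating the second equation from $-\infty$ shows that $\dot r<0$ as long as $\dot\zeta>0$. Hence, while $r\ge0$, one has $r<\mu$ and $\dot\zeta\ge\min(1,1+2\kappa\mu)\,x^2$.

If $r$ stayed positive, then $\zeta\to\infty$ and $\dot r\to-\infty$, which is impossible. So $v$ has a first zero $t_*$. There $\zeta=-\dot r>0$, and $x$ has a strict local maximum $M$.

*Boundedness of $x$.* The function

$$H=\tfrac12v^2+\tfrac12p(x^2-M^2)+\tfrac14\kappa(x^4-M^4)$$

vanishes at $t_*$ and satisfies $\dot H=-\lambda v^2-\tfrac12x^2(M^2-x^2)$. It is therefore negative after $t_*$ as long as $|x|\le M$. Since $H\ge0$ on $|x|=M$, it follows that $|x|<M$ for all $t>t_*$. In particular, the solution exists for all time.

*Convergence.* Let $E=\tfrac12v^2+\tfrac12px^2+\tfrac14\kappa x^4$, so that $\dot E=-\lambda v^2+\tfrac12x^4$. Suppose that $p\to\infty$. For large $t$,

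$$\frac{d}{dt}\frac Ep=-\frac{\lambda v^2}{p}-\frac{x^2v^2}{2p^2}-\frac{\kappa x^6}{4p^2}\le-\frac{\lambda v^2}{p}+\frac{|\kappa|M^4\dot p}{4p^2}.$$

Since $E/p$ is bounded below, $v^2/p$ is bounded and integrable. Also, for large $t$ and some constant $C$,

$$\frac d{dt}\frac{xv}{p}=\frac{v^2-\lambda xv-\kappa x^4}{p}-x^2-\frac{x^3v}{p^2}\le \frac{Cv^2}{p}-\frac{x^2}{2}.$$

As $xv/p$ is bounded, $\dot p=x^2$ is integrable, which is a contradiction.

Thus $p$ increases to a finite limit $P$. The inequality $H\le0$ bounds $v$, so $\dot v$ is bounded too. Barbalat's lemma then gives $x\to0$ and $v\to0$.

*The landing height.* Integrating $\dot E$, $\dot p$ and $\frac d{dt}(F+p^2/2)=v^2-\kappa x^4$ over $\mathbb R$ gives

$$\int x^4=2\lambda\int v^2,\qquad P-\ell=\int x^2,\qquad \tfrac12(P^2-\ell^2)=\int v^2-\kappa\int x^4 .$$

These identities imply (5). If $2\kappa\lambda\le1$, then $P\ge|\ell|$.

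If $2\kappa\lambda>1$, note that $\tfrac12v^2+\tfrac12\ell x^2+\tfrac14\kappa x^4$ has derivative $-\lambda v^2-(p-\ell)xv\le0$ before $t_*$. Hence $M^2\le2|\ell|/\kappa$. The ratio in (5) is at most $M^2$, so

$$P\ge|\ell|\Big(\frac2{\kappa\lambda}-3\Big)>|\ell|\,\frac{\lambda^2}4 .$$

In both cases $P>0$ and $P(-1)>\lambda^2/4$.

*Analyticity and non-constancy.* The unstable separatrix depends analytically on $(\ell,\lambda,\kappa)$. Since $P>0$, the variables $x,v$ decay exponentially near the landing point, uniformly for nearby complex data. So $P=p(0)+\int_0^\infty x^2$ is analytic in the initial point and the parameters.

The function $W=\tfrac12\zeta^2+\kappa v^2+F$ satisfies $\dot W=(1-2\kappa\lambda)v^2$. Before $t_*$ one has $v^2\le\mu xv$, and integration gives

$$\lambda M^2\le\ell^2+|1-2\kappa\lambda|\,\mu M^2 .$$

As $\ell\to0$, $\mu\to0$, so $M\to0$, and $P(\ell)\to0$ by (5). Thus $P$ is not constant, and by analyticity it is not constant on any interval. ∎

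For $P>\lambda^2/4$, define

$$\Theta(P,\lambda)=\int_{\lambda^2/4}^{P}\frac{\sqrt{p-\lambda^2/4}}{1+p}\,dp .$$

This function is positive, analytic, strictly increasing in $P$ and decreasing in $\lambda$.

**Theorem 3.** *(i) Uniformly for $(\lambda,\kappa)$ in a compact subset of $D$ and all small $\varepsilon>0$, system (4) has a compact invariant set with entropy at least a positive constant times $\varepsilon\ln(1/\varepsilon)$.*

*(ii) Let $\lambda(s,\eta)$, $\kappa(s,\eta)$ and $e(s,\eta)>0$ be continuous for $s$ in a compact interval $J$ and small $\eta\ge0$, with $(\lambda,\kappa)\in D$. Put $\varepsilon=\eta e(s,\eta)$. Suppose that*

$$\Phi(s)=\frac{\Theta(P(-1),\lambda)}{e}\bigg|_{\eta=0}$$

*is not constant on $J$. Then, for every sufficiently small $\eta>0$, the systems with $s\in J$ represent continuum many topological equivalence classes.*

Theorem 2 follows by taking $b=\eta s$ with $s\in[1,2]$, since $\Phi$ is then a positive multiple of $1/s$.

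For Theorem 1, take $s=\alpha$. At $\eta=0$,

$$\omega^2=(25\alpha+10)(27-6\alpha)\ge270,\qquad \lambda=\frac{11-4\alpha}{\omega},\qquad 0<\kappa\lambda=\frac{11-4\alpha}{50\alpha+20}\le\frac{11}{20}.$$

Hence $\lambda^2<1/2$, and the whole path lies in $D$. By (5), $P(-1)<1$ at $\alpha=0$ and $P(-1)>1$ at $\alpha=1$. From $\alpha=0$ to $\alpha=1$, $\lambda$ falls from $11/\sqrt{270}$ to $7/\sqrt{735}$, while $1/e=3\omega/(\alpha+8)$ rises from $3\sqrt{270}/8$ to $\sqrt{735}/3$. So $\Phi(0)<\Phi(1)$. Being analytic, $\Phi$ is not constant on any subinterval, and Theorem 1 follows.

It remains to prove Theorem 3.

## 4. Slow descent along the axis

Fix $(\lambda_*,\kappa_*)\in D$. Choose a compact neighborhood $K\subset D$ of this point, and numbers $h_0>0$ and $\bar P$, such that

$$\lambda^2/4<P(\ell)<\bar P\qquad\text{for }-1\le\ell\le-1+h_0,\ (\lambda,\kappa)\in K .$$

Let $\mathcal B$ consist of the data $(w,\lambda,\kappa)$, with $w$ off the axis and $(\lambda,\kappa)\in K$, for which the $\varepsilon=0$ solution from $w$ lands on the axis at a height $P_w\in(\lambda^2/4,\bar P)$. Because these landing points attract exponentially in $(x,v)$, the set $\mathcal B$ is relatively open, $P_w$ is continuous, and the convergence is locally uniform.

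Off the axis, write $x=\sqrt R\sin\varphi$ and $v=\sqrt R\cos\varphi$, with $\varphi$ continuous along orbits. At a zero of $x$ one has $\dot\varphi=1$, so $\lfloor\varphi/\pi\rfloor$ counts these zeros.

**Lemma 2.** *There are $g\in(0,\frac14)$ and $c_1,C_1>0$, depending only on $K$ and $\bar P$, with the following property. For each compact $\mathcal C\subset\mathcal B$ there is $T_0$ such that, for all data in $\mathcal C$ and all small $\varepsilon>0$:*

*(a) After $T_0$, the height $p$ first reaches $\lambda^2/8$ at a time $t_1$, and first reaches $-2g$ at a time $t_2\le C_1/\varepsilon$. One has $p>0$ on $[T_0,t_1]$ and $\zeta\le\lambda^2/4$ on $[t_1,t_2]$. The time $t_2$ is continuous in the data and $\varepsilon$.*

*(b) $e^{-C_1/\varepsilon}\le R(t_2)\le e^{-c_1/\varepsilon}$.*

*(c) The number $m$ of zeros of $x$ on $[0,t_2]$ satisfies $\pi\varepsilon m\to\Theta(P_w,\lambda)$ as $\varepsilon\to0$, uniformly on $\mathcal C$.*

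*Proof.* On $-\lambda^2/8\le p\le\bar P+1$, the function

$$V=(v+\lambda x/2)^2+(p+\lambda^2/4)x^2$$

is uniformly comparable to $R$. Differentiation gives

$$\dot V=-\lambda(v^2+px^2)+\dot p\,x^2-2\kappa x^3v-\lambda\kappa x^4,$$

and $\dot p\le x^2$. Suppose that $2g\le\lambda^2/8$ on $K$. There are $c_0,C,r_0>0$, independent of $g$, such that in this range of $p$ and for $R\le r_0$,

$$\dot V\le-c_0V\ \text{ if }p\ge\lambda^2/8,\qquad \dot V\le C(g+R)V\ \text{ if }p\ge-2g. \tag{6}$$

Choose $T_0$ so that all $\varepsilon=0$ solutions from $\mathcal C$ have $\lambda^2/4<p(T_0)<\bar P$ and $R(T_0)<r_1$, where $r_1$ is small. The same holds for small $\varepsilon$. If $r_1$ is small enough, (6) and a continuation argument show that on $[T_0,t_1]$ the function $R$ decays exponentially, with $R\le r_0$, $\int x^2\le1$ and $p\le\bar P+1$.

On that interval $-\varepsilon(\bar P+2)\le\dot p\le x^2-\varepsilon$. Therefore

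$$\frac{\lambda^2}{8(\bar P+2)\varepsilon}\le t_1-T_0\le\frac{\bar P+1}{\varepsilon}.$$

It follows that $V(t_1)\le e^{-3c_1/\varepsilon}$, with $c_1>0$ independent of $g$ and $\mathcal C$.

Now fix $g$ so that also $8Cg\le c_1$. After $t_1$, as long as $p\ge-2g$ and $R\le\varepsilon/4$, one has $\dot p\le-\varepsilon/4$. This stage lasts at most $4/\varepsilon$, and by (6) $V$ grows during it by a factor of at most $e^{c_1/\varepsilon}$. Thus $R\le e^{-c_1/\varepsilon}<\varepsilon/4$ throughout, and $p$ reaches $-2g$ transversally. This proves (a) and the upper bound in (b).

On $[T_0,t_2]$, the ratio $|\dot R|/R$ is bounded in terms of $K$ and $\bar P$. Also, $R(T_0)$ has a positive lower bound on $\mathcal C$, since the axis is invariant. Enlarging $C_1$ gives the lower bound in (b).

For (c), use

$$1+p(t)=e^{-\varepsilon t}\Big(1+p(0)+\int_0^te^{\varepsilon t'}x^2\,dt'\Big).$$

The decay estimates above and continuous dependence on bounded time intervals give

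$$\zeta(t)=(1+P_w)e^{-\varepsilon t}-1+o(1),$$

uniformly on $\mathcal C$ for $\varepsilon^{-1/2}\le t\le t_2$. Before this interval, $x$ has $O(\varepsilon^{-1/2})$ zeros, because $\dot\varphi$ is bounded.

The function $u=e^{\lambda t/2}x$ solves

$$\ddot u+(\zeta-\lambda^2/4)u=0. \tag{7}$$

Apply Sturm's comparison theorem to (7) on consecutive intervals of length $\Delta/\varepsilon$. Letting $\varepsilon\to0$ and then $\Delta\to0$ gives

$$\pi\varepsilon m\to\int_0^\infty\sqrt{\big[(1+P_w)e^{-t}-1-\lambda^2/4\big]_+}\;dt=\Theta(P_w,\lambda).\qquad∎$$

The next lemma continues the orbit through the region where the axis is of saddle type.

**Lemma 3.** *There are $\delta_0\in(0,\frac12)$ and $C_2\ge2$ such that the following holds for $0<\delta\le\delta_0$, $(\lambda,\kappa)\in K$ and $\varepsilon\ge0$. Suppose that $-1\le p(0)\le-2g$ and $0<R(0)\le\delta^2/2$. Let $T\le\infty$ be the first time at which $F=\delta^2$. Up to time $T$,*

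$$\zeta<0,\qquad \dot F\ge gR/2,\qquad R\le C_2\delta^2,\qquad 0\le1+p(t)-(1+p(0))e^{-\varepsilon t}\le C_2\delta^2. \tag{8}$$

*If $F(0)>0$, then $T\le(3/g)\ln(\delta^2/F(0))$, and $x$ has no zero on $[0,T]$.*

*Proof.* Note that $|F|\le3R/2$. As long as $p\le-g$ and $|\kappa|x^2\le g/2$, one has $\zeta\le-g/2$ and $\dot F\ge gR/2$. Hence $\int R\le4\delta^2/g$.

The ratio $|\dot R|/R$ is bounded there, which gives the bound on $R$. Integrating the equation for $p$ gives the last bound in (8). For small $\delta_0$, these bounds keep the two provisional inequalities strict up to time $T$.

Finally, $F>0$ implies $x\ne0$ and $\dot F\ge gF/3$. ∎

## 5. Twist sequences and chaos

First, choose two heights. Put $h_1=(1-2g)e^{-3C_1/g}$. By Lemma 1 there are

$$-1<\ell_0<\ell_1<-1+\min(h_0,h_1,\tfrac12)$$

with $P(\ell_0)\ne P(\ell_1)$ at $(\lambda_*,\kappa_*)$. Thus the numbers $\Theta_i=\Theta(P(\ell_i),\lambda_*)$ are different. Let $d=|\Theta_0-\Theta_1|/5$.

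Next, consider the section

$$S=\{F=\delta^2,\ R\le C_2\delta^2,\ -1\le p\le\ell_1\}.$$

At $(\lambda_*,\kappa_*)$ and for small $\delta$, every $w\in S$ belongs to $\mathcal B$, and $P_w-P(p(w))\to0$ uniformly as $\delta\to0$.

To see this, take $\delta_j\to0$ and points $w_j$ of the corresponding sections with $p(w_j)\to\ell$. Apply Lemma 3 with $\varepsilon=0$. For each fixed $\delta'\le\delta_0$ and large $j$, the orbit of $w_j$ has $R\le C_2\delta'^2$ and $|p-p(w_j)|\le C_2\delta'^2$ until $F=\delta'^2$. It then reaches $F=\delta_0^2$ in a time bounded independently of $j$. Any limit of these last points therefore tends to $(0,0,\ell)$ in backward time, so it lies on a separatrix of Lemma 1. The assertion follows from the openness of $\mathcal B$ and the continuity of $P_w$.

Fix $\delta$ so small that $C_2\delta^2\le(1+\ell_0)/2$, and that $|\Theta(P_w,\lambda_*)-\Theta_i|<d/2$ for $w\in S$ with $p(w)=\ell_i$. These properties and the inclusion in $\mathcal B$ persist for $(\lambda,\kappa)$ in a compact neighborhood $K'\subset K$ of $(\lambda_*,\kappa_*)$. Apply Lemma 2 to the compact set of data with $w\in S$ and $(\lambda,\kappa)\in K'$.

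Call parameters *admissible* if $(\lambda,\kappa)\in K'$ and $\varepsilon/\bar\varepsilon$ lies in a fixed, sufficiently small neighborhood of $1$. Here $\bar\varepsilon$ is a small reference value. For admissible parameters,

$$|\pi\bar\varepsilon\,m-\Theta_i|\le d\qquad\text{if }w\in S,\ p(w)=\ell_i. \tag{9}$$

Let $I$ be the set of integers $n$ with

$$\min_i\Theta_i+2d\le\pi\bar\varepsilon n\le\max_i\Theta_i-2d .$$

It has at least $d/(\pi\bar\varepsilon)-1$ elements.

Now follow $w\in S$ until time $t_2$, and then continue by Lemma 3. If $T<\infty$, let $G(w)$ be the point reached on $F=\delta^2$, and let $N(w)$ be the number of zeros of $x$ between $w$ and $G(w)$. By transversality, $G$ is continuous and $N$ is locally constant on an open set of points and parameters.

If $p(G(w))\ge\ell_0$, then (8) gives $e^{-\varepsilon T}\ge(1+\ell_0)/2$. The whole return then takes time at most $C_3/\varepsilon$, for a constant $C_3$.

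An *arc* will mean a continuous family of points of $S$ and admissible parameters, indexed by a compact interval. It is *crossing* if $\ell_0\le p\le\ell_1$ along it, with $p=\ell_0$ at one end and $p=\ell_1$ at the other.

**Lemma 4.** *If an arc has $m\le n-2$ at one end and $m\ge n+1$ at the other, then it has a subarc on which $N=n$ and whose image under $G$ is a crossing arc. In particular, for small $\bar\varepsilon$ this holds for every crossing arc and every $n\in I$.*

*Proof.* By symmetry, assume $x>0$ along the arc, and take $\varphi(0)\in(0,\pi)$. The angle $\varphi(t_2)$ is continuous along the arc. So there are points $s_a,s_b$ at which it equals $n\pi+\pi/4$ and $(n-1)\pi+\pi/4$, respectively.

At both points $x=v$ at time $t_2$, and therefore $F\ge R/2\ge e^{-C_1/\varepsilon}/2$. Lemma 3 gives $T\le3C_1/(g\varepsilon)$, with no further zeros of $x$. Thus $N(s_a)=n$ and $N(s_b)=n-1$. By (8), at $s_a$,

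$$1+p(G)\ge h_1>1+\ell_1 .$$

Since $N$ is locally constant where it is defined, there is a first point $s_c$ between $s_a$ and $s_b$ at which $T=\infty$. Between $s_a$ and $s_c$ one has $N=n$. By continuous dependence, $T\to\infty$ as $s\to s_c$. Then (8) gives

$$\limsup_{s\to s_c}\,(1+p(G))\le C_2\delta^2<1+\ell_0 .$$

So on some compact subinterval, $p(G)$ passes from $\ell_1$ to $\ell_0$ while staying between them. This is the required subarc. The last assertion follows from (9). ∎

Iterating Lemma 4 produces nested compact intervals. Consequently, **every crossing arc contains a point whose successive returns have any prescribed counts $n_1,n_2,\ldots\in I$.**

*Proof of Theorem 3(i).* Fix admissible parameters with $\varepsilon=\bar\varepsilon$. A crossing arc is obtained by fixing $x=v$ on $F=\delta^2$ and varying $p$.

Let $\Lambda$ be the set of $w\in S$ whose returns all exist, lie in $S\cap\{p\ge\ell_0\}$, and have counts in $I$. The return times are bounded, so $\Lambda$ is compact. The counts define a continuous factor map from $G|_\Lambda$ onto the full shift on $I$. By Abramov's formula and the variational principle, the suspension of $G|_\Lambda$ under the return time has entropy at least $(\varepsilon/C_3)\ln|I|$.

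This suspension maps onto a compact forward-invariant set of (4). The map is finite-to-one, since an orbit meets the compact transversal $S$ only finitely often in bounded time. Factor maps with finite fibers preserve entropy [15, Theorem 17], and so does passage to the maximal invariant subset.

This proves the bound near $(\lambda_*,\kappa_*)$. A finite covering gives it on any compact subset of $D$. ∎

## 6. Topological classification

*Proof of Theorem 3(ii).* The proof first realizes all sequences on two symbols by the separatrix of $O$, and then shows that a topological class contains only countably many of them.

*Realization.* There is $s_*\in J$ such that $\Phi$ is not constant in any neighborhood of $s_*$. Carry out Sections 4 and 5 at $(\lambda_*,\kappa_*)=(\lambda,\kappa)(s_*,0)$, with $\bar\varepsilon=\eta e(s_*,0)$. Choose a small interval $J'\subset J$ near $s_*$ such that $\Phi$ takes different values at its ends and all parameters on $J'$ are admissible for small $\eta$.

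Consider the separatrix of $O$ that starts in $x>0$. By Lemma 3, applied to its points tending to $O$, it first reaches $F=\delta^2$ at a point $w(s)\in S$. This point depends continuously on the parameters, including at $\varepsilon=0$, because the unstable eigenvalue stays simple and separated from the others.

Lemma 2(c) now gives $\pi\eta\,m(w(s))\to\Phi(s)$ as $\eta\to0$. For small $\eta$, the values of $m$ at the ends of $J'$ therefore differ by more than three. Lemma 4 gives a count $n_0\ge1$ and a subinterval whose first returns form a crossing arc.

Let $M_0$, independent of $\varepsilon$, bound the number of zeros of $x$ on $[0,T_0]$ for orbits starting in $S$. Fix $\eta$ so small that there are $n,n'\in I$ with

$$n>M_0+3,\qquad n'-n>M_0+3. \tag{10}$$

For every sequence $\sigma=(n_1,n_2,\ldots)\in\{n,n'\}^{\mathbb N}$, choose a system $f_\sigma$, with $s\in J'$, whose separatrix has successive counts $n_0,n_1,n_2,\ldots$.

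These separatrices are bounded. After their first point on $S$ they stay at distance at least some $r_*>0$ from the axis, because they return to $S$ in bounded time.

*Reading the sequence from the curve.* Start the separatrix of $f_\sigma$ at its first point on $S$, with $\varphi\in(0,\pi)$. Put

$$A_\sigma=\{a_0,a_1,\ldots\},\qquad a_0=0,\quad a_j=n_0+\cdots+n_{j-1}.$$

The curve has two properties.

1. At the $j$th return, $p<-1/2$ and $a_j<\varphi/\pi<a_j+1$.
2. Whenever $p<0$, the number $\varphi/\pi$ is within $M_0+1$ of $A_\sigma$.

The first is immediate. For the second, Lemma 2(a) shows that a time with $p<0$ lies either within $T_0$ after a visit to $S$, or between $t_1$ and the next return. In the first case at most $M_0$ zeros have occurred since that visit. In the second case $\zeta\le\lambda^2/4$ on the whole interval, so (7) allows at most one zero before the return.

Suppose that the separatrices of $f_\sigma$ and $f_{\tilde\sigma}$, from points preceding their first returns onward, can be parametrized so that

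$$|p-\tilde p|<\tfrac12,\qquad |\varphi-\tilde\varphi|<\pi \tag{11}$$

at all times. The two properties then place every element of $A_\sigma$ within $M_0+3$ of $A_{\tilde\sigma}$, and conversely.

If the sequences first differ at index $j$, say $n_j=n$ and $\tilde n_j=n'$, then $a_j+n$ has distance $\min(n,n'-n)$ from $A_{\tilde\sigma}$. This contradicts (10). Hence (11) forces $\sigma=\tilde\sigma$.

*Countability.* Suppose that uncountably many $f_\sigma$ are topologically equivalent to one of them, say $f$. Let $h_\sigma$ map the orbits of $f$ onto those of $f_\sigma$.

The point $h_\sigma^{-1}(O)$ is one of the three equilibria of $f$, and exactly two nonconstant orbits tend to it in backward time. After passing to an uncountable subfamily, one fixed orbit $\Gamma(t)$ of $f$ is therefore mapped by every $h_\sigma$ onto the chosen separatrix. The closure $Z$ of $\Gamma$ is compact.

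For each $\sigma$, choose a rational time at which $h_\sigma(\Gamma(t))$ lies after the first point on $S$ and before the first zero of $x$. After passing to another uncountable subfamily, this time is a common value $t_0$.

The space $C(Z,\mathbb R^3)$ with the uniform norm is separable. So there are $\sigma\ne\tilde\sigma$ in the subfamily with

$$\sup_Z|h_\sigma-h_{\tilde\sigma}|<\min(\tfrac12,\tfrac{r_*}2).$$

For $t\ge t_0$, the angles of $h_\sigma(\Gamma(t))$ and $h_{\tilde\sigma}(\Gamma(t))$ differ by less than $\pi/6$ modulo $2\pi$. Both lie in $(0,\pi)$ at $t_0$, so their continuous lifts differ by less than $\pi/6$ for all $t\ge t_0$. Thus (11) holds, which contradicts $\sigma\ne\tilde\sigma$.

Each equivalence class therefore contains $f_\sigma$ for only countably many $\sigma$. There are continuum many sequences, and hence continuum many classes. ∎

Finally, allowing time reversal merges classes at most in pairs, so it does not change any of the conclusions.
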